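\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_2}
\newcommand{\D}{\mathbf D}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{On semiorthogonal decompositions for Fano--Mori contractions with smooth fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Let $X$ be a smooth complex projective variety of dimension $n$, and let
$\D^b(X)$ be its bounded derived category of coherent sheaves.

A \emph{semiorthogonal decomposition}
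$\D^b(X)=\langle\mathcal A_1,\ldots,\mathcal A_m\rangle$ is a sequence of full
triangulated subcategories that generate $\D^b(X)$ and satisfy
$\Hom(\mathcal A_j,\mathcal A_i)=0$ for $j>i$. It is \emph{nontrivial} if at
least two of its terms are nonzero. A \emph{Fano--Mori contraction} is a
morphism $f\colon X\to Y$ onto a normal projective variety, other than an
isomorphism, such that $f_*\O_X=\O_Y$ and $-K_X$ is $f$-ample. Such a morphism
exists exactly when $K_X$ is not nef. All fibres below are scheme-theoretic.

A conjecture stated by K.\,Kawatani and S.\,Okawa~\cite[conj.~1.1]{KO} predicts
that $\D^b(X)$ has a nontrivial semiorthogonal decomposition whenever $K_X$ is
not nef. D.\,Wu and N.\,Zhang~\cite{WZ} recently proved it for $n=3,4$. In
arbitrary dimension, decompositions are known for contractions with an explicit
local model. The basic cases are projective bundles and smooth blow-ups, due to
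D.\,Orlov~\cite{Or}, and standard flips, due to A.\,Bondal and
D.\,Orlov~\cite{BO}.

In this paper we prove the conjecture, in every dimension, for varieties that
have a Fano--Mori contraction whose positive-dimensional fibres are smooth and
of one dimension. We assume nothing about the isomorphism type of the fibres,
their normal bundles, or the length or index of the contraction. In particular,
an isolated positive-dimensional fibre always has an exceptional structure sheaf
if it is smooth. We also treat smooth fibres that are sufficiently large
compared with the fibres around them; the latter may be singular.

This falls short of the full conjecture. The method needs a closed family of
smooth fibres, and an example in section~\ref{normal} shows that some
restriction on the neighbouring fibres is needed as well.

For a proper morphism $\varphi\colon W\to B$ and a constructible set
$S\subset B$, let $S_j\subset S$ be the set where the fibre has dimension $j$.
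With the convention $\dim\varnothing=-\infty$, put
$$\Delta_\varphi(S)=\max_{j\ge0}\,(\dim S_j+2j).$$
This is the dimension of the preimage of $S$ in $W\times_BW$; compare the defect
of semismallness in~\cite{dCM}. We call a nonempty reduced closed subset
$Z\subset Y$ of pure dimension $k$ a \emph{regular centre} of $f$ if the fibres
$F_y$, $y\in Z$, are smooth of one dimension $d\ge1$, and for some open
neighbourhood $U$ of $Z$ one of the following holds:
\begin{itemize}
\item[(A)] $\Delta_f(U\setminus Z)<k+2d$;
\item[(B)] $f$ is an isomorphism over $U\setminus Z$.
\end{itemize}
Throughout the paper $L$ is a line bundle and $\ell\ge1$ is an integer such that
$-K_X$ and $\ell L$ have equal degrees on all curves contracted by $f$. One can
always take $L=-K_X$ and $\ell=1$. We show that a regular centre is smooth and
gives a decomposition
$$\D^b(X)=\langle\mathcal A,\ \D^b(Z),\ \D^b(Z)\otimes L,\ \ldots,\
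\D^b(Z)\otimes L^{\ell-1}\rangle.$$
This and the consequence for the conjecture are theorems~\ref{main}
and~\ref{conj} of section~\ref{constr}.

The main step is the computation of $\Ext^*(\O_F,\O_F)$ for a fibre $F$. We first
cut $X$ by hyperplanes pulled back from $Y$. Vanishing cycles then show that a
general section of the conormal bundle of $F$ has a nonempty connected zero
locus. Relative Kodaira vanishing turns this topological fact into the
acyclicity of all positive exterior powers of the normal bundle. In
section~\ref{normal} we also obtain a higher-dimensional version, for smooth
fibres, of Y.\,Kawamata's description of small contractions of
fourfolds~\cite{Ka}.

Several ideas come from earlier work. Slicing of contractions is a technique of
M.\,Andreatta and J.\,Wi\'sniewski~\cite{AW}. Playing the
Ionescu--Wi\'sniewski inequality against a Lefschetz-type bound goes back to
Wi\'sniewski's work on deformations~\cite{Wi2}. The Koszul complex on an
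incidence variety is used as in the method of Kempf, Lascoux and
Weyman~\cite{We}.

\section{Properties of smooth fibres.}

\subsection{Two estimates for $\Delta$.}

The first estimate is a form of the Ionescu--Wi\'sniewski inequality,
see~\cite{Wi1}.

\begin{lemma}\label{IW}
Let $\varphi\colon W\to B$ be a projective morphism of quasi-projective
varieties, where $W$ is smooth of pure dimension $w$ and $-K_W$ is
$\varphi$-ample. Suppose that the set $B^+$ of points with positive-dimensional
fibres is nonempty. Then $\Delta_\varphi(B^+)\ge w$.
\end{lemma}

\begin{proof}
By the relative cone theorem, $\varphi$ contracts a rational curve. Choose one,
$C$, of minimal anticanonical degree. It moves in a family of contracted rational
curves of dimension at least $-K_W\cdot C+w-3\ge w-2$. By minimality and
bend-and-break, only finitely many members pass through two given distinct
points. Hence the pairs of distinct points lying on a member form a subset of
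$W\times_BW$ of dimension at least $w$. This subset lies over $B^+$.
\end{proof}

We write $\psi_t$ and $\phi_t$ for nearby and vanishing cycles of a function $t$.
They are unshifted, so that there is a triangle
$\mathcal K|_{t=0}\to\psi_t\mathcal K\to\phi_t\mathcal K$. We use two standard
facts: $\psi_t$ commutes with proper direct images, and $\psi_t[-1]$ is exact for
the perverse $t$-structures (see~\cite[sect.~10.3]{KS}).

\begin{lemma}\label{nearby}
Let $\varphi\colon W\to B$ be a proper morphism and let $t$ be a regular function
on $B$. Suppose that $\Delta_\varphi(\{t\ne0\})\le m$. Then for all $q$
$$\dim\Supp R^q\varphi_*(\psi_{t\circ\varphi}\F)\le m-1-q.$$
In particular, this sheaf is zero for $q\ge m$.
\end{lemma}

\begin{proof}
The stalk of $R^q\varphi_*\F$ vanishes where the fibre has dimension less than
$q/2$. So on $\{t\ne0\}$ its support has dimension at most $m-q$, that is,
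$R\varphi_*\F[m]\in{}^pD^{\le0}$ there. Therefore
$$R\varphi_*(\psi_{t\circ\varphi}\F)[m-1]=
\psi_t(R\varphi_*\F)[m-1]\in{}^pD^{\le0}.$$
This is the required inequality.
\end{proof}

\subsection{A slice through a fibre.}

Until the end of the section, $Z$ is a regular centre, $y\in Z$, $F=F_y$ and
$N=N_{F/X}$. The fibres over $Z$ are smooth and connected, hence irreducible.

Embed $Y$ in a projective space $\P$. Let $V$ be the space of linear forms
vanishing at $y$, and fix a linear form $x_0$ with $x_0(y)\ne0$. The functions
$h/x_0$, $h\in V$, generate the ideal of $F$ near $F$. Thus $V$ generates the
conormal bundle $N^*$.

Choose general $h_1,\ldots,h_k\in V$. Let $X'\subset X$ be their common zero
scheme and let $f'\colon X'\to\P$ be the induced morphism.

\begin{lemma}\label{slice}
\
\begin{itemize}
\item[(a)] $X'$ is smooth of pure dimension $n-k$, and $-K_{X'}$ is $f'$-ample.
\item[(b)] For $N'=N_{F/X'}$ there is an exact sequence
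\begin{equation}
0\to N'\to N\xrightarrow{(h_1,\ldots,h_k)}\O_F^{\oplus k}\to0.\label{normseq}
\end{equation}
\item[(c)] There is an open neighbourhood $U'\subset\{x_0\ne0\}$ of $y$ such that
$\Delta_{f'}(U'\setminus\{y\})<2d$ in case (A), and $f'$ is finite over
$U'\setminus\{y\}$ in case (B).
\end{itemize}
\end{lemma}

\begin{proof}
(a,b) Let $X_j$ be the zero scheme of $h_1,\ldots,h_j$. Suppose that $j<k$ and
that $X_j$ is smooth of pure dimension $n-j$.

The set $Z\cap\{h_1=\ldots=h_j=0\}$ contains an irreducible curve $C$ through
$y$. Take a $(d+1)$-dimensional component of $f^{-1}(C)$ that dominates $C$. Over
the normalization of $C$ it gives a family of effective $d$-cycles in $X_j$, each
a positive multiple of a fibre of $f$. So $[F]$ is proportional in
$H_{2d}(X_j,\Q)$ to the class of a fibre disjoint from $F$. Hence $[F]\cdot[F]=0$
on $X_j$.

On the other hand, let $T_j$ be the zero scheme of $h_{j+1}$, viewed as a section
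of $N^*_{F/X_j}$. This bundle is generated by $V$, so $T_j$ is empty or smooth of
the expected dimension. By the self-intersection formula,
$[F]\cdot[F]=\pm[T_j]$. Since $X_j$ is projective, $T_j$ is empty. It follows that
$X_{j+1}$ is a smooth divisor in $X_j$ along $F$. Away from $F$ the same holds by
Bertini's theorem.

Induction on $j$ gives the smoothness of $X'$ and the sequence~(\ref{normseq}).
By adjunction, $K_{X'}$ and $K_X|_{X'}$ differ by a pullback from $\P$.

(c) The linear system $V$ has no base points outside $y$. Hence cutting by
$h_1,\ldots,h_k$ leaves finitely many points of $Z$, and lowers the dimension of
each set $(U\setminus Z)_j$ by at least $k$. Choose $U'$ with $U'\cap Y\subset U$
that contains none of these finitely many points except $y$.
\end{proof}

Put $E=(N')^*$ and $r=\operatorname{rk}E=n-k-d$. The bundle $E$ is generated by
$V$, and
\begin{equation}
-K_F-\det E=-K_X|_F\quad\text{is ample}.\label{adj}
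\end{equation}

\begin{lemma}\label{ample}
In case (B) the bundle $E$ is ample and $1\le r\le d$. If $r=d$, then
$(F,E)\cong(\P^d,\O(1)^{\oplus d})$.
\end{lemma}

\begin{proof}
The set $f^{-1}(Z)$ has dimension $k+d$. We understand case (B) with $Z\ne Y$,
since $Z=Y$ falls under (A). So $r\ge1$. Lemma~\ref{IW}, applied to $f'$ over
$U'$, gives $2d\ge d+r$.

Let $\beta\colon W\to f'^{-1}(U')$ be the blow-up of $F$, with exceptional divisor
$G$. Let $B\to U'$ be the blow-up of $y$, with exceptional divisor $D$. Since $F$
is the scheme-theoretic fibre, $f'$ lifts to a projective morphism
$\varphi\colon W\to B$ with $\varphi^*D=G$. It is finite over $B\setminus D$. Its
restriction to $G$ is the map given by the generating sections $V$ of $E$. Thus
$E$ is ample if $\varphi|_G$ is finite.

Suppose that $\varphi|_G$ is not finite. The fibres of $\varphi$ embed into fibres
of $f'$, and $\O(G)$ is trivial on them. So
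$-K_W=-\beta^*K_{X'}-(r-1)G$ is $\varphi$-ample. By lemma~\ref{IW}, there is
$j\ge1$ with
\begin{equation}
\dim D_j+2j\ge d+r.\label{big}
\end{equation}
Now let $t$ be a local equation of $D$. The function $t\circ\varphi$ has the smooth
zero scheme $G$, hence $\psi_{t\circ\varphi}\F$ is the constant sheaf on $G$.
Lemma~\ref{nearby} with $m=d+r$ gives
$$\dim\Supp R^{2j}(\varphi|_G)_*\F\le d+r-1-2j.$$
A projective variety of dimension $j$ has nonzero $H^{2j}$, so this support
contains $D_j$. This contradicts~(\ref{big}), and $E$ is ample.

For the last assertion we use the theorem of Ye and Zhang~\cite{YZ}: if $E$ is an
ample bundle of rank $d$ on a smooth projective $d$-fold $F$, then $K_F+\det E$ is
nef unless $(F,E)\cong(\P^d,\O(1)^{\oplus d})$. It applies by~(\ref{adj}).
\end{proof}

Let $T\subset F$ be the zero scheme of a general $h\in V$, viewed as a section of
$E$. It is empty or smooth of pure dimension $d-r$.

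\begin{proposition}\label{connected}
The variety $T$ is nonempty and connected. If it is a point, then $\ell=1$.
\end{proposition}

\begin{proof}
If $r=0$, then $T=F$. If we are in case (B) and $r=d$, then lemma~\ref{ample} shows
that $T$ is one point and $-K_X|_F=\O(1)$, so that $\ell=1$.

In all remaining cases $r\ge1$ and
\begin{equation}
d+r\le\Delta_{f'}(U'\setminus\{y\})\le2d-1.\label{strict}
\end{equation}
Indeed, the left inequality holds because $f'^{-1}(U')\setminus F$ is nonempty of
dimension $d+r$. The right one is lemma~\ref{slice}c in case (A). In case (B) the
middle term equals $d+r$, and $r<d$.

Consider the function $g=(h/x_0)\circ f'$ near $F$. Locally, let $F$ be given in
$X'$ by coordinates $z_1=\ldots=z_r=0$, and write
$$g=z_1u_1+\ldots+z_ru_r.$$
The restrictions $u_i|_F$ are the components of the section $h$ of $E$. At a point
of $F\setminus T$ one of them is nonzero, so $g$ is a submersion there. At a point
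of $T$ the section is transversal, so $z_1,\ldots,z_r,u_1,\ldots,u_r$ are part of a
coordinate system. In these coordinates $g$ is a nondegenerate quadratic form in
$2r$ variables, and its Milnor fibre is homotopy equivalent to $S^{2r-1}$. A local
system of rank one over $\F$ is constant. Therefore
$$(\phi_g\F)|_F\cong(\F)_T[1-2r].$$
We obtain an exact sequence
$$H^{2d-1}(F,\psi_g\F)\to H^{2d-2r}(T,\F)\to H^{2d}(F,\F)\to H^{2d}(F,\psi_g\F).$$
The outer terms are the stalks at $y$ of $R^qf'_*\psi_g\F$ for $q=2d-1$ and $q=2d$.
They vanish by~(\ref{strict}) and lemma~\ref{nearby} with $m=2d-1$. Hence
$H^{2d-2r}(T,\F)\cong\F$. The dimension of this group is the number of connected
components of $T$. Finally, $\dim T=d-r>0$ by~(\ref{strict}).
\end{proof}

\subsection{$\Ext$ groups for fibres.}

\begin{proposition}\label{Ext}
\
\begin{itemize}
\item[(a)] $H^*(F,\O_F)=\C$, and $H^*(F,\Lambda^iN')=0$ for $i\ge1$.
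\item[(b)] $H^*(F,\Lambda^iN'\otimes L^{-j})=0$ for $i\ge0$ and $0<j<\ell$.
\item[(c)] The sequence~(\ref{normseq}) splits and induces an isomorphism
$H^0(F,N)\cong\C^k$. Moreover, $H^1(F,N)=0$.
\item[(d)] $\Ext^q_X(\O_F,\O_F)\cong\Lambda^q\C^k$ for all $q$, and
$\Ext^*_X(\O_F\otimes L^j,\O_F)=0$ for $0<j<\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
(a,b) Consider the incidence variety
$$I=\{(x,h)\in F\times V\mid h(x)=0\text{ in }E_x\}$$
with its projection $\pi\colon I\to V$. Since $V$ generates $E$, the variety $I$ is
a vector bundle over $F$, and it is the zero scheme of a regular section of the
pullback of $E$. By adjunction and~(\ref{adj}), $-K_I$ is the pullback of
$-K_X|_F$. Thus $-K_I-jL$ is $\pi$-ample for $0\le j<\ell$. Relative Kodaira
vanishing gives $R^q\pi_*L^{-j}=0$ for these $j$ and all $q>0$.

The general fibre of $\pi$ is $T$. By proposition~\ref{connected}, the projective
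morphism $\pi$ is surjective with connected general fibre. Since $V$ is normal,
$\pi_*\O_I=\O_V$. If $0<j<\ell$, then $\dim T>0$ and $H^0(T,L^{-j})=0$, so the
torsion-free sheaf $\pi_*L^{-j}$ is zero. Altogether,
\begin{equation}
R\pi_*\O_I=\O_V,\qquad R\pi_*L^{-j}=0\quad\text{for }0<j<\ell.\label{push}
\end{equation}

Resolve $\O_I$ on $F\times V$ by the Koszul complex. Its terms are the pullbacks
of $\Lambda^iE^*=\Lambda^iN'$, and its differentials vanish on $F\times\{0\}$. Base
change for the flat projection $F\times V\to V$ gives
$$(R\pi_*L^{-j})\otimes^{\mathbf L}_{\O_V}\C(0)\cong
\bigoplus_iR\Gamma(F,\Lambda^iN'\otimes L^{-j})[i].$$
By~(\ref{push}), the left side is zero for $0<j<\ell$. For $j=0$ it is
one-dimensional, so $H^0(F,\O_F)$ accounts for all of the right side.

(c) This follows from $H^*(F,N')=0$ and $H^*(F,\O_F)=\C$.

(d) Use the spectral sequence
$$H^a(F,\Lambda^bN\otimes L^{-j})\Rightarrow\Ext_X^{a+b}(\O_F\otimes L^j,\O_F).$$
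By (c), $\Lambda^bN\cong\bigoplus_i\Lambda^iN'\otimes\Lambda^{b-i}\C^k$. By (a) and
(b), the only nonzero terms are $H^0(F,\Lambda^bN)=\Lambda^b\C^k$, which occur for
$j=0$.
\end{proof}

\section{Construction of semiorthogonal decompositions.}
\label{constr}

For a regular centre $Z$ put $P=f^{-1}(Z)$. Let $\iota\colon P\to X$ be the
embedding and $p\colon P\to Z$ the projection.

\begin{theorem}\label{main}
Let $Z$ be a regular centre of a Fano--Mori contraction. Then $Z$ and $p$ are
smooth, and the functor $\Phi=\iota_*p^*\colon\D^b(Z)\to\D^b(X)$ is fully faithful.
Its image $\mathcal B$ is a nonzero proper admissible subcategory, and there is a
semiorthogonal decomposition
$$\D^b(X)=\langle\mathcal A,\ \mathcal B,\ \mathcal B\otimes L,\ \ldots,\
\mathcal B\otimes L^{\ell-1}\rangle.$$
\end{theorem}

We begin with the geometric assertions.

\begin{lemma}\label{smooth}
The variety $Z$ and the morphism $p$ are smooth.
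\end{lemma}

\begin{proof}
Fix $y\in Z$ and keep the notation of the previous section. Put
$\eta=(h_1/x_0,\ldots,h_k/x_0)$. We work in the analytic topology and argue in
three steps.

1. The germ $(Z,y)$ contains a smooth branch on which $\eta$ is a local isomorphism
to $\C^k$.

By proposition~\ref{Ext}c, the Hilbert scheme of $X$ is smooth of dimension $k$ at
$[F]$. Let $S$ be a small neighbourhood of $[F]$ in it. The members
$\mathcal F_s$, $s\in S$, are smooth and connected. The first Chern class of
$f^*\O(1)$ vanishes on them, so $f$ contracts them. This defines a holomorphic map
$\sigma\colon S\to Y$.

The differential of $\eta\circ\sigma$ at $[F]$ is the isomorphism
$H^0(F,N)\to\C^k$. After shrinking $S$, the map $\sigma$ is therefore an embedding
into $U$, and $\eta\circ\sigma$ is an isomorphism onto a neighbourhood of $0$. The
fibres of $f$ over $\sigma(S)$ have dimension at least $d$. By (A) or (B), the
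points of $U\setminus Z$ with this property form a set of dimension less than $k$.
So the open subset $\sigma^{-1}(U\setminus Z)$ of $S$ is empty. Thus
$\sigma(S)\subset Z$ and $\mathcal F_s=F_{\sigma(s)}$.

2. Near $y$ we have $Z=\sigma(S)$.

For small $t\in\C^k$ consider
$$X'_t=\{h_1=t_1x_0,\ \ldots,\ h_k=t_kx_0\}\subset X.$$
By lemma~\ref{slice}a, these varieties form a smooth projective family with central
fibre $X'$. Choose a topological trivialization of this family.

Let $z\in Z$ be close to $y$, and put $t=\eta(z)$. By step 1 there is
$z'\in\sigma(S)$, also close to $y$, with $\eta(z')=t$. Both $F_z$ and $F_{z'}$ lie
in $X'_t$. Since $f$ is proper, the trivialization carries them into a tubular
neighbourhood of $F$ in $X'$. So their homology classes are multiples of $[F]$.
These multiples are nonzero because $X'_t$ is projective.

On $X'$ we have $[F]\cdot[F]=\pm[T]$, which is nonzero by
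proposition~\ref{connected}. Hence $F_z$ meets $F_{z'}$, and $z=z'$.

3. The morphism $p$ is smooth.

By steps 1 and 2, $Z$ is smooth and the Hilbert polynomial of the fibres of $p$ is
locally constant. So $p$ is flat. Its fibres are smooth by assumption.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
We use the criterion of Bondal and Orlov~\cite[theorem~1.1]{BO}. It says that a
Fourier--Mukai functor $\Phi\colon\D^b(Z)\to\D^b(X)$ between smooth projective
varieties is fully faithful if $\Hom(\Phi\O_y,\Phi\O_y)=\C$ for all $y$, and
$\Ext^q(\Phi\O_y,\Phi\O_z)=0$ whenever $y\ne z$ or $q\notin[0,\dim Z]$.

By lemma~\ref{smooth}, $\Phi\O_y=\O_{F_y}$. Distinct fibres are disjoint, and for
$y=z$ the conditions are proposition~\ref{Ext}d. So $\Phi$ is fully faithful on
each connected component of $Z$. Different components give orthogonal images.
Since $\Phi$ has both adjoints, $\mathcal B$ is admissible. The support of an
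object of $\mathcal B$ is a union of positive-dimensional fibres, so $\mathcal B$
contains no skyscraper sheaf and is a proper subcategory.

It remains to show that $\Hom(\mathcal B\otimes L^j,\mathcal B)=0$ for
$0<j<\ell$. Let $\Phi^!$ be the right adjoint of $\Phi$, and consider the
Fourier--Mukai functor $\Psi=\Phi^!(L^{-j}\otimes\Phi(-))$ on $\D^b(Z)$. For all
$y,z\in Z$ we have
$$\Ext^*(\O_y,\Psi\O_z)=\Ext^*(\O_{F_y}\otimes L^j,\O_{F_z})=0,$$
by disjointness of the fibres or by proposition~\ref{Ext}d. Hence $\Psi\O_z=0$ for
every $z$, so the kernel of $\Psi$ is zero. This is the required vanishing. Finally,
let $\mathcal A$ be the right orthogonal to the $\ell$ admissible subcategories
$\mathcal B\otimes L^j$.
\end{proof}

\begin{theorem}\label{conj}
Let $X$ be a smooth complex projective variety of any dimension, and let
$f\colon X\to Y$ be a Fano--Mori contraction.
\begin{itemize}
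\item[(a)] If all positive-dimensional fibres of $f$ are smooth of the same
dimension, then $\D^b(X)$ has a nontrivial semiorthogonal decomposition.
\item[(b)] Suppose that $F=F_y$ is smooth of positive dimension and that $f$ is an
isomorphism over a punctured neighbourhood of $y$. Then
$$(\O_F,\ \O_F\otimes L,\ \ldots,\ \O_F\otimes L^{\ell-1})$$
is an exceptional collection, and $\D^b(X)$ has a nontrivial semiorthogonal
decomposition.
\end{itemize}
\end{theorem}

\begin{proof}
By theorem~\ref{main} it suffices to find a regular centre. In (b) take $Z=\{y\}$.

In (a), let $d$ be the common dimension. If $\dim Y<n$, then $Z=Y$ satisfies (A).
Suppose that $f$ is birational. Let $Y^+$ be the closed set of points with
positive-dimensional fibres, let $k=\dim Y^+$, and let $Z$ be the union of the
$k$-dimensional components of $Y^+$. By lemma~\ref{IW}, $k+2d\ge n$.

If $k+2d>n$, then
$$\Delta_f(Y\setminus Z)=\max\{n,\ \dim(Y^+\setminus Z)+2d\}<k+2d,$$
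and (A) holds. If $k+2d=n$, then $\Delta_f(Y^+\setminus Z)<n$. Lemma~\ref{IW},
applied over $Y\setminus Z$, shows that $Y^+=Z$. So (B) holds by Zariski's main
theorem.
\end{proof}

\section{Normal bundles of exceptional loci.}
\label{normal}

The results above also describe the exceptional locus of a birational contraction.
For small contractions of fourfolds, the conclusion of part (b) below was proved
in~\cite{Ka} without any assumption on the fibres.

\begin{proposition}
Let $Z\ne Y$ be a regular centre satisfying (B), and let $P=f^{-1}(Z)$.
\begin{itemize}
\item[(a)] The conormal bundle $N^*_{P/X}$ is ample on the fibres of $p$.
\item[(b)] We have $\dim P+d\ge n$. If equality holds, then every fibre $F$ of $p$
is $\P^d$ and $N_{P/X}|_F\cong\O(-1)^{\oplus d}$.
\end{itemize}
\end{proposition}

\begin{proof}
By lemma~\ref{smooth}, $N_{F/P}$ is a trivial subbundle of rank $k$ in $N$. By
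proposition~\ref{Ext}c it equals $H^0(F,N)\otimes\O_F$, and so
$N_{P/X}|_F\cong N'$. Since $r=n-\dim P$, both assertions follow from
lemma~\ref{ample}.
\end{proof}

\begin{proof}[\bf Remark]
The inequality in (A) cannot be replaced by a non-strict one. Let $\mathcal S$ be
the tautological subbundle on $\mathrm{Gr}(2,4)$, and let $X$ be the bundle of
lines in $\Sym^2\mathcal S\oplus\O$. Let $f$ be the Stein factorization of
$X\to\P(\Sym^2\C^4\oplus\C)$. We have $-K_X=H+4\xi$, where $H$ is the Pl\"ucker
class and $\xi$ is pulled back from the target. So $f$ is a Fano--Mori contraction
of a sevenfold.

The fibre over $y=(0:1)$ is $F=\mathrm{Gr}(2,4)$, with $N=\Sym^2\mathcal S$. The
other positive-dimensional fibres are planes over a four-dimensional set. Thus
$\Delta_f(Y\setminus\{y\})=8=2\dim F$. A general section of $N^*$ vanishes on the
variety $T$ of lines on a smooth quadric surface, which consists of two disjoint
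rational curves. The Koszul complex gives
$$\chi(\O_F,\O_F)=\sum_i(-1)^i\chi(F,\Lambda^iN)=\chi(\O_T)=2.$$
Hence $\O_F$ is not exceptional.
\end{proof}

\begin{thebibliography}{dCM}

\bibitem[AW]{AW} M.\,Andreatta, J.\,Wi\'sniewski, A view on contractions of
higher-dimensional varieties, in \emph{Algebraic geometry, Santa Cruz 1995},
Proc. Sympos. Pure Math. 62, Part 1, AMS, 1997.

\bibitem[BO]{BO} A.\,Bondal, D.\,Orlov, Semiorthogonal decomposition for algebraic
varieties, arXiv:alg-geom/9506012.

\bibitem[dCM]{dCM} M.\,de Cataldo, L.\,Migliorini, The Hodge theory of algebraic
maps, \emph{Ann. Sci. \'Ecole Norm. Sup.} 38 (2005).

\bibitem[KS]{KS} M.\,Kashiwara, P.\,Schapira, \emph{Sheaves on manifolds},
Springer, 1990.

\bibitem[Ka]{Ka} Y.\,Kawamata, Small contractions of four dimensional algebraic
manifolds, \emph{Math. Ann.} 284 (1989).

\bibitem[KO]{KO} K.\,Kawatani, S.\,Okawa, Nonexistence of semiorthogonal
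decompositions and sections of the canonical bundle, arXiv:1508.00564.

\bibitem[Or]{Or} D.\,Orlov, Projective bundles, monoidal transformations, and
derived categories of coherent sheaves, \emph{Izv. Ross. Akad. Nauk Ser. Mat.} 56
(1992).

\bibitem[We]{We} J.\,Weyman, \emph{Cohomology of vector bundles and syzygies},
Cambridge University Press, 2003.

\bibitem[Wi1]{Wi1} J.\,Wi\'sniewski, On contractions of extremal rays of Fano
manifolds, \emph{J. Reine Angew. Math.} 417 (1991).

\bibitem[Wi2]{Wi2} J.\,Wi\'sniewski, On deformation of nef values,
\emph{Duke Math. J.} 64 (1991).

\bibitem[WZ]{WZ} D.\,Wu, N.\,Zhang, Indecomposability of derived categories and nef
canonical divisors in dimensions three and four, arXiv:2610.39838.

\bibitem[YZ]{YZ} Y.-G.\,Ye, Q.\,Zhang, On ample vector bundles whose adjunction
bundles are not numerically effective, \emph{Duke Math. J.} 60 (1990).

\end{thebibliography}

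\end{document}
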